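# The $(p,q)$ string equations as Hamiltonian systems on Calogero–Moser spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Alameddine, Hayford and Marchal identified the Hamiltonian structure of the $(2,2g+1)$ string equation with that of a rank two isomonodromy system. They asked for an extension to all $(p,q)$ minimal models. We give it for all coprime $p,q\ge2$. The phase space is isomorphic to an open cell of a Calogero–Moser space, and the Hamiltonians are given by a closed formula. For $p\geq3$ the oper and spectral Darboux coordinates need not coincide. We show that they are related by the flow of an explicit Hamiltonian independent of the times. We also construct global polynomial Darboux coordinates and show that $p$–$q$ duality exchanges the two Calogero–Moser matrices.

## 1. Introduction

### 1.1. Known results

The $(p,q)$ string equation is $[Q,P]=\hbar$ for differential operators of orders $p$ and $q$. For $p=2$ it is the Painlevé I hierarchy. Takasaki [T] found its Hamiltonians in spectral Darboux coordinates. Marchal and Alameddine [MA] found them in oper coordinates, which come from the apparent singularities of the scalar equation. Alameddine, Hayford and Marchal [AHM] proved that the times, coordinates and Hamiltonians of the two descriptions agree. They left open the case of general $(p,q)$ and the higher rank version of the formulas of [MA].

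To my knowledge, the best further results are the following.

- For all coprime $(p,q)$, Schwarz [S] gave a bijection between solutions and classes of polynomial Lax matrices, and identified the times; see also Moore [Mo]. The action of $p$–$q$ duality on the times is known [FKN, LS].
- Coordinates in which the Hamiltonians are spectral invariants are known for $p=2$ [A]. Hayford [H] found polynomial Darboux coordinates and commuting Hamiltonians for $(3,4)$ by direct computation. He proposed an algorithm for similar systems, without a proof that it succeeds.
- Darboux coordinates from apparent singularities are known generically in any rank for Fuchsian systems [DM] and on compact curves [DDX]. Dubrovin and Mazzocco [DM] show that they tend to the spectral coordinates in the semiclassical limit. They also point out the difficulty of computing the Hamiltonians in spectral coordinates.
- General theory is available for ramified moduli spaces [I], tau functions [BM], and spectral Hamiltonians in the unramified case [BHH]. The Painlevé II hierarchy, also discussed in [AHM], has since been treated in [MAL].

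### 1.2. Setting

Fix coprime $p,q\ge 2$ and $\hbar\neq0$. Put
$$n=p+q,\qquad g=\tfrac12(p-1)(q-1),\qquad \lambda=z^p,\qquad {}'=d/d\lambda .$$
We write $[z^j]f$ for a coefficient, $\operatorname{res}=[\lambda^{-1}]$, and $\operatorname{Tr}f$ for the sum of $f$ over the $p$ branches of $z$. Thus $\operatorname{res}\operatorname{Tr}f=p[z^{-p}]f$.

The monomial $\lambda^ay^b$ has *degree* $pa+qb$. Every integer is the degree of exactly one monomial with $a\in\mathbb Z$ and $0\le b<p$. The nonnegative integers with $a<0$ are the *gaps*. By Sylvester's theorem there are $g$ gaps. They are the numbers $2g-1-pa-qb$ with $(a,b)$ in
$$I=\{(a,b)\in\mathbb Z_{\ge0}^2:\ pa+qb\le 2g-2\}.$$
The largest gap is $2g-1=pq-n$.

**Connections.** Index $p\times p$ matrices by $0,\dots,p-1$, and give $\lambda^aE_{ij}$ degree $pa+j-i$. Let $\Lambda=\sum_{i<p-1}E_{i,i+1}+\lambda E_{p-1,0}$. Let $\mathcal A$ be the space of polynomial matrices
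$$A(\lambda)=\Lambda^q+(\text{terms of degree}<q).$$
The polynomial matrices of negative degree form the space $\mathfrak g$ of constant strictly lower triangular matrices. The group $G=1+\mathfrak g$ acts by conjugation, and we set $\mathcal M=\mathcal A/G$.

Let $\varepsilon\in\mathbb C$ be an auxiliary parameter. For $\varepsilon\neq0$, the system $\varepsilon\Psi'=A\Psi$ has a formal solution whose first component satisfies $\varepsilon\psi'=\eta\psi$, where (Lemma 2)
$$\eta=\theta-\frac{\varepsilon(p-1)}{2p}z^{-p}+\frac1p\sum_{k\ge1}K_k^\varepsilon z^{-k-p},\qquad \theta=z^q+\sum_{k=1}^{n-1}\frac kp\,t_kz^{k-p}.\tag{1.1}$$
The times $t=(t_k)\in T=\mathbb C^{n-1}$ do not depend on $\varepsilon$. For $\varepsilon=0$, $\eta$ is an eigenvalue of $A$, and $H_k=K_k^0$ are the *spectral invariants*.

As in [AHM], we use the zero curvature definition of isomonodromy. A tangent vector $\delta$ is *isomonodromic* if
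$$\hbar\,\delta A=\hbar B'+[B,A]\tag{1.2}$$
for some polynomial matrix $B$. On $\mathcal M$ there are unique isomonodromic vector fields $\partial_k$ with $\partial_kt_j=\delta_{jk}$. The space $\mathcal M$ parametrizes solutions of the string equation, and the $\partial_k$ are its KP flows. This part is essentially in [S], and we recall it in §2.

**The Calogero–Moser cell.** Consider $g\times g$ matrices $X,Y$, a column $v$ and a row $w$ such that
$$[Y,X]+vw=\varepsilon,\qquad \text{the rows } wX^aY^b,\ (a,b)\in I,\ \text{form a basis}.\tag{1.3}$$
The group $GL_g$ acts freely on these data. The quotient $U_\varepsilon$ is a smooth symplectic reduction of dimension $2g$, with form
$$\omega_\varepsilon=\operatorname{tr}(dY\wedge dX+dv\wedge dw).$$
It is open in the Calogero–Moser space [W] if $\varepsilon\ne0$, and in $\operatorname{Hilb}^g(\mathbb C^2)$ [N] if $\varepsilon=0$.

Where $X$ has distinct eigenvalues, we can take $X=\operatorname{diag}(\lambda_j)$, $w=(1,\dots,1)$, $v=\varepsilon w^{\mathsf T}$, and
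$$Y_{ij}=\frac{\varepsilon}{\lambda_i-\lambda_j}\quad(i\neq j),\qquad Y_{jj}=-\mu_j+\sum_{i\ne j}\frac{\varepsilon}{\lambda_j-\lambda_i}.\tag{1.4}$$
On this dense chart $\omega_\varepsilon=\sum d\lambda_j\wedge d\mu_j$ (§5).

**The Hamiltonians.** Let $F_t$ be the unique polynomial
$$F_t=y^p-\lambda^q+\sum_{2g\le pa+qb<pq}f_{ab}(t)\lambda^ay^b\quad\text{with}\quad F_t(z^p,\theta)=O(z^{2g-1}).$$
Its coefficients are found one at a time, since there is one monomial of each degree in the sum.

Given a point of $U_\varepsilon$, define
$$F=F_t+\sum_{(a,b)\in I}f_{ab}\lambda^ay^b=\sum_{b=0}^pf_b(\lambda)y^b$$
by the linear system
$$wF(X,Y):=\sum_{b=0}^p wf_b(X)Y^b=0.\tag{1.5}$$
It has a unique solution by (1.3). Finally, put
$$w_b=\sum_{j>b}wf_j(X)Y^{j-b-1},\qquad L=F-\sum_{b=0}^{p-1}\big(w_b(\lambda-X)^{-1}v\big)y^b,\tag{1.6}$$
$$h_k=-p\,[z^{-p-k}]\ \frac{(L-F_t)(z^p,\theta)}{\partial_yF_t(z^p,\theta)},\qquad 1\le k<n.\tag{1.7}$$

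### 1.3. New results

**Theorem A (phase space).** *For every $\varepsilon\in\mathbb C$ there is a morphism $\Phi_\varepsilon:\mathcal M\to U_\varepsilon$ with the following properties.*

1. *The map $(\Phi_\varepsilon,t):\mathcal M\to U_\varepsilon\times T$ is an isomorphism of varieties.*
2. *For $\varepsilon\neq0$, the first component of any solution of $\varepsilon\Psi'=A\Psi$ is annihilated by $L(\lambda,\varepsilon\partial_\lambda)$, and the $\lambda_j$ are its apparent singularities. For $\varepsilon=0$, $L=\det(y-A)$, and $(\lambda_j,-\mu_j)$ are the points of the spectral curve where $A$ has an eigenvector with first component zero.*
3. *The form $\omega=\Phi_\varepsilon^*\omega_\varepsilon$ on $\mathcal M$ does not depend on $\varepsilon$.*

Thus $(\lambda_j,\mu_j)$ are the *oper coordinates* when $\varepsilon=\hbar$, and the *spectral coordinates* (cf. [AHH, T]) when $\varepsilon=0$.

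**Theorem B (Hamiltonians).** *Take $\varepsilon=\hbar$. For $1\le k<n$ and every tangent vector $\delta$ with $\delta t=0$,*
$$\hbar\,\omega(\partial_k,\delta)=\delta h_k .$$
*In oper coordinates, the string equation and its KP flows therefore read*
$$\hbar\,\partial_k\lambda_j=\frac{\partial h_k}{\partial\mu_j},\qquad \hbar\,\partial_k\mu_j=-\frac{\partial h_k}{\partial\lambda_j}.$$
*Moreover, $h_k$ differs from the coefficient $K_k^\hbar$ in (1.1) by a function of $t$.*

**Theorem C (oper versus spectral coordinates).** *In the chart (1.4), put*
$$S(\lambda,\mu;\varepsilon)=\log\frac{\det(wX^aY^b)_{(a,b)\in I}}{\prod_{i<j}(\lambda_j-\lambda_i)}.$$

1. *We have $\Phi_\varepsilon=\sigma_\varepsilon\circ\Phi_0$ for a symplectic isomorphism $\sigma_\varepsilon:U_0\to U_\varepsilon$ independent of $t$. For fixed $A$,*
$$\frac{d\lambda_j}{d\varepsilon}=\frac{\partial S}{\partial\mu_j},\qquad \frac{d\mu_j}{d\varepsilon}=-\frac{\partial S}{\partial\lambda_j}.$$
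2. *In spectral coordinates, with $\{\lambda_i,\mu_j\}=\delta_{ij}$, the Hamiltonian of $\hbar\partial_k$ is*
$$\Big(h_k+\hbar\,\frac{\partial h_k}{\partial\varepsilon}+\hbar\,\{h_k,S\}\Big)\Big|_{\varepsilon=0}.$$

**Theorem D (polynomial coordinates).** *There are global polynomial coordinates $(x_1,\dots,x_g,\xi_1,\dots,\xi_g,t)$ on $\mathcal M$, independent of $\hbar$, in which*
$$\hbar\,\partial_kx_i=\frac{\partial H_k}{\partial \xi_i},\qquad \hbar\,\partial_k\xi_i=-\frac{\partial H_k}{\partial x_i},\qquad \{H_j,H_k\}=0,\qquad \frac{\partial H_j}{\partial t_k}=\frac{\partial H_k}{\partial t_j}$$
*for $1\le j,k<n$. In particular $U_\varepsilon\cong\mathbb C^{2g}$, and $d\log\tau=\hbar^{-2}\sum H_kdt_k$ locally defines a tau function on each solution.*

**Theorem E (duality).** *Exchanging $\lambda$ and $y=\hbar\partial_\lambda$ gives an isomorphism $\mathcal M_{p,q}\to\mathcal M_{q,p}$. It takes $\hbar$-isomonodromic families to $(-\hbar)$-isomonodromic families, and acts by*
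$$(X,Y,v,w)\mapsto(Y,X,-v,w),\qquad F_t(\lambda,y)\mapsto-F_t(y,\lambda).$$
*The induced map of phase spaces is therefore anti-symplectic and independent of the times.*

For $p=2$ one has $S=0$, and Theorems A–C give back the correspondence of [AHM] (§8). Theorem D extends the structure found in [H] for $(3,4)$ to all coprime pairs. Its coordinates come from a finite procedure rather than a closed formula.

Several ideas are borrowed. The link between the Weyl algebra and Calogero–Moser matrices comes from [W, BW], and deformed Hilbert schemes appear in connection with differential equations in [R]. The parameter $\varepsilon$ is used as in [DM]. The splitting of the flows in §6 follows [BHH].

## 2. Formal solutions and flows

Give *weight* $r$ to the coefficient in $A$ of a term of degree $q-r$, and weight $n$ to $\varepsilon$. All these weights are positive. A weight-preserving polynomial map between positively graded vector spaces is triangular. If its differential at $0$ is invertible, it therefore has a polynomial inverse.

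**Lemma 1.** *The action of $G$ has a graded affine slice. Hence $\mathcal M$ is an affine space with coordinates of positive weight.*

*Proof.* Suppose $u\in\mathfrak g$ commutes with $\Lambda^q$. The row $(1,0,\dots,0)$ annihilates $u$, and hence so does $(1,0,\dots,0)\Lambda^{qb}$ for every $b$. By coprimality these rows span over $\mathbb C(\lambda)$, so $u=0$.

Choose a graded complement $\mathfrak s$ to $[\mathfrak g,\Lambda^q]$ in $\mathcal A-\Lambda^q$. The map
$$\mathfrak g\times\mathfrak s\to\mathcal A,\qquad (u,s)\mapsto(1+u)(\Lambda^q+s)(1+u)^{-1},$$
preserves weights and has invertible differential at $0$. So it is an isomorphism. ∎

**Lemma 2.** *There are unique series $\eta=z^q+\cdots$ and $\varphi_i=z^i+\cdots$ $(0\le i<p)$ in $\mathbb C((z^{-1}))$ with $\varphi_0=1$ and*
$$\varepsilon\varphi'+\eta\varphi=A\varphi.\tag{2.1}$$
*The coefficient $r$ steps below each leading term is a polynomial of weight $r$ in $A$ and $\varepsilon$. The series $\eta$ is $G$-invariant and has the form (1.1).*

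*Proof.* At step $r$, the new coefficients $\sigma$ of $\eta$ and $c_i$ of $\varphi_i$ satisfy
$$\sigma+c_i-c_{i+q}=(\text{known terms of weight }r),\qquad i\in\mathbb Z/p,\quad c_0=0.\tag{2.2}$$
Since $i\mapsto i+q$ is a $p$-cycle, this system has a unique solution. Uniqueness gives $G$-invariance. The $t_k$ have weight $n-k<n$, so they do not involve $\varepsilon$.

The coefficient $[z^{-p}]\eta$ has weight $n$. It vanishes at $\varepsilon=0$, because then $\operatorname{Tr}\eta=\operatorname{tr}A$ is a polynomial. So it is a constant multiple of $\varepsilon$. For $A=\Lambda^q$ and $r=n$, the right side of (2.2) is $-\varepsilon i/p$. Summing over $i$ gives the constant in (1.1). ∎

Say that a column $\chi$ has *order* $\le r$ if $\chi_i=O(z^{i+r})$ for all $i$. The map $B\mapsto B\varphi$ is a bijection from matrices over $\mathbb C((\lambda^{-1}))$ to columns over $\mathbb C((z^{-1}))$, and it takes degree to order.

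Define $Z$ by $Z\varphi=z\varphi$. For $1\le k<n$, write $Z^k=B_k+C_k$, where $B_k$ collects the terms of degree $\ge0$. Then $B_k$ is polynomial in $\lambda$. Its coefficients have weight at most $k$, so **$B_k$ does not depend on $\varepsilon$**. Put
$$\beta_k=(B_k\varphi)_0=z^k+O(z^{-1}).$$
In the rest of this section $\varepsilon=\hbar$.

**Lemma 3.** *The formulas $\hbar\,\partial_kA=\hbar B_k'+[B_k,A]$ define commuting polynomial vector fields on $\mathcal M$, with $\partial_kt_j=\delta_{jk}$. They span the isomonodromic vectors. If (1.2) holds and $\beta=(B\varphi)_0$, then*
$$\hbar\,\delta\varphi=B\varphi-\beta\varphi,\qquad \delta\eta=\beta'.\tag{2.3}$$

*Proof.* Apply $\hbar\partial_\lambda+\eta$ to $Z^k\varphi=z^k\varphi$. This gives $\hbar(Z^k)'+[Z^k,A]=\hbar\frac kpZ^{k-p}$. Hence
$$\hbar B_k'+[B_k,A]=\hbar\tfrac kpZ^{k-p}-\hbar C_k'-[C_k,A]$$
has degree $<q$, and $\partial_k$ is tangent to $\mathcal A$.

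Assume (1.2) and put $\chi=\hbar\,\delta\varphi-B\varphi+\beta\varphi$. Then $\chi_0=0$, and varying (2.1) gives
$$(\hbar\partial_\lambda+\eta-A)\chi+\hbar(\delta\eta-\beta')\varphi=0.$$
If $(\chi,\delta\eta-\beta')\neq0$, its leading coefficients give a nonzero solution of the homogeneous system (2.2). This is impossible, so (2.3) holds.

By (1.1) and (2.3), $\beta=\sum\delta t_k\,z^k+c+O(z^{-1})$ for a constant $c$. In particular $\partial_kt_j=\delta_{jk}$. Since $\delta\varphi$ has negative order,
$$B\equiv\sum_k\delta t_k\,B_k+c\pmod{\mathfrak g}.\tag{2.4}$$
Thus an isomonodromic vector is determined, modulo the action of $G$, by $\delta t$. It follows that the $\partial_k$ descend to $\mathcal M$. The commutator $[\partial_j,\partial_k]$ satisfies (1.2) with $B=\partial_jB_k-\partial_kB_j+\hbar^{-1}[B_k,B_j]$. It annihilates $t$, so it vanishes on $\mathcal M$. ∎

**Proposition 4** (cf. [S, Mo]). *Let $D=\hbar\partial_x$. Points of $\mathcal M$ correspond bijectively to pairs*
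$$Q=D^p+u_2D^{p-2}+\dots+u_p,\qquad P=D^q+\cdots,\qquad [Q,P]=\hbar,$$
*with coefficients in $\mathbb C[[x]]$. Under this correspondence $\partial_1=\partial_x$, and*
$$\hbar\,\partial_kQ=[(Q^{k/p})_+,Q],\qquad P=(Q^{q/p})_++\sum_{k=p}^{n-1}\tfrac kp\,t_k\,(Q^{k/p-1})_+ .$$

*Proof.* Given $(Q,P)$, let $\lambda$ act on differential operators by right multiplication by $Q$. They then form a free $\mathbb C[[x]][\lambda]$-module with basis $1,\dots,D^{p-1}$. Write
$$D^iP=\sum_jA_{ij}\cdot D^j,\qquad D^{i+1}=\sum_jU_{ij}\cdot D^j.$$
Then $A(x)\in\mathcal A$ and $U\in\Lambda+\mathfrak g$. Left and right multiplications commute, so $\hbar\,\partial_xA=\hbar U'+[U,A]$. By (2.4), $U\equiv B_1+c$. Here $c=0$, since $U$ and $Z$, hence also $B_1$, are traceless. Thus $A(x)$ projects to an integral curve of $\partial_1$. We send $(Q,P)$ to the class of $A(0)$.

Conversely, along an integral manifold of the $\partial_k$, put
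$$\psi=z^{-(p-1)/2}\exp\frac1\hbar\Big(\frac pnz^n+\sum_k t_kz^k-\sum_k\frac{K_k^\hbar}{k}z^{-k}\Big),\qquad M=\bigoplus_i\mathbb C[\lambda]\varphi_i.$$
Then $\hbar\psi'=\eta\psi$, and (2.3) gives $\hbar\,\partial_k\psi=\beta_k\psi$. By (2.1) and (2.3), the family $M\psi$ is stable under $\lambda$, $\partial_\lambda$ and the $\partial_k$.

The nonzero elements of $M$ have degrees $0,1,2,\dots$. So, with $D=\hbar\partial_1$, the $D^j\psi$ form a basis of $M\psi$. Define $Q\psi=\lambda\psi$ and $P\psi=\hbar\psi'$. These operators have the required form and satisfy $[Q,P]=\hbar$. By the usual dressing argument, $Q^{k/p}\psi=z^k\psi$. Hence $(Q^{k/p})_+\psi=(z^k+O(z^{-1}))\psi$. An element of $M$ is determined by its polynomial part in $z$. Applying this to $\beta_k$ and to $\eta$ gives the two stated formulas.

The constructions are inverse. Starting from $A$, the column $(D^i\psi/\psi)_{i<p}$ lies in $G\varphi$, so we return to the class of $A$. Starting from $(Q,P)$, equation (2.3) gives $D(\varphi\psi)=U\varphi\psi$. Hence $\varphi_i\psi=D^i\psi$, $Q\psi=\lambda\psi$ and $P\psi=\hbar\psi'$. ∎

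## 3. Proof of Theorem A

From now on, sums over $b$ run from $0$ to $p-1$ unless stated otherwise.

### 3.1. From a connection to matrices

Fix $A$ and $\varepsilon$. Let $V=\mathbb C((z^{-1}))$, $e=1\in V$ and $y=\varepsilon\partial_\lambda+\eta$, so that $[y,\lambda]=\varepsilon$. For $m=O(z^r)$,
$$y^bm=\theta^bm+O(z^{r+qb-n}).\tag{3.1}$$

The space $M=\bigoplus\mathbb C[\lambda]\varphi_i$ is stable under $\lambda$ and $y$. It is filtered by degree, with $\operatorname{gr}M=\mathbb C[z]$, on which $\lambda,y$ act as $z^p,z^q$. Conversely, any such filtered module gives a point of $\mathcal M$. Indeed, monic elements of degrees $0,\dots,p-1$ form a $\mathbb C[\lambda]$-basis, unique up to $G$, and the matrix of $y$ in this basis lies in $\mathcal A$.

Each $m\in V$ has a unique expansion $m=\sum c_b\,y^be$ with $c_b\in\mathbb C((\lambda^{-1}))$. Its degree is $\max_b(p\deg_\lambda c_b+qb)$. Put $\pi(m)=c_{p-1}$. Write $m=m_++m_-$ by splitting each $c_b$ into its polynomial and negative parts in $\lambda$.

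The degrees occurring in $M'=\bigoplus_b\mathbb C[\lambda]y^be\subset M$ are the nonnegative integers other than the gaps. So $N=M/M'$ has dimension $g$. Writing $[m]$ for the class of $m\in M$, define
$$s[m]=m_-\in M,\qquad X[m]=[\lambda m],\qquad Y\nu=[y\,s(\nu)],\qquad v=[y^pe],$$
$$w_b[m]=\operatorname{res}c_b,\qquad w=w_{p-1},\qquad w_{-1}=0.$$
Define $F=y^p+\sum f_b(\lambda)y^b$ by $(y^pe)_+=-\sum f_b\,y^be$. We shall see that these $F$ and $w_b$ agree with those of §1.2.

With $R=(\lambda-X)^{-1}$, the definitions give
$$s(\nu)=\sum(w_bR\nu)\,y^be,\qquad Fe=s(v),\tag{3.2}$$
$$\lambda s(\nu)=s(X\nu)+\sum(w_b\nu)\,y^be,\tag{3.3}$$
$$[ym]=Y[m]+\pi(m)_+(X)\,v\qquad(m\in M).\tag{3.4}$$
Apply (3.4) to $m=\lambda s(\nu)$. The result is $XY\nu+\varepsilon\nu=YX\nu+vw\nu$, so $[Y,X]+vw=\varepsilon$.

By (3.2), the coefficient of $y^be$ in $y\,s(\nu)$ is
$$-\varepsilon w_bR^2\nu+w_{b-1}R\nu+(w_bRv-f_b)\,wR\nu .$$
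Now use $R(vw-\varepsilon)R=RY-YR$ and $f_bR=(f_bR)_++f_b(X)R$. The coefficient becomes
$$w_bRY\nu-(f_b\,wR\nu)_++\big(w_{b-1}-w_bY-wf_b(X)\big)R\nu.\tag{3.5}$$
By the definition of $Y$, its negative part is $w_bRY\nu$. Hence
$$w_{b-1}=w_bY+wf_b(X),\qquad 0\le b<p,\tag{3.6}$$
$$y\,s(\nu)=s(Y\nu)-\sum(f_b\,wR\nu)_+\,y^be.\tag{3.7}$$
The recursion (3.6) is equivalent to (1.5) together with the formula for $w_b$ in (1.6).

Since $y^pe$ is monic of degree $pq$, we have $F=y^p-\lambda^q+(\text{lower degree})$. By (3.1) and (3.2), $F(\lambda,\theta)=O(z^{2g-1})$. So the part of $F$ of degree $\geq2g$ is $F_t$.

Let $\zeta=z^q+\cdots$ be the root of $F_t(\lambda,\zeta)=0$. Then
$$\zeta=\theta\,(1+O(z^{-n})).\tag{3.8}$$
In particular, $F_t$ determines $t$.

### 3.2. The basis condition

**Lemma 5.** *Assume $[Y,X]+vw=\varepsilon$ and (3.6), with $F=y^p-\lambda^q+(\text{lower degree})$. Then the families $(w_{p-1-b}X^a)$ and $(wX^aY^b)$, both indexed by $I$, are related by a unitriangular matrix.*

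*Proof.* Give $X,Y$ degrees $p,q$. For words $W_1,W_2$ in $X,Y$,
$$wW_1[Y,X]W_2=\varepsilon\,wW_1W_2-(wW_1v)\,wW_2.$$
By induction, any row $wW$ equals the corresponding ordered row $wX^aY^b$ plus a combination of ordered rows of lower degree. By (3.6), $w_{p-1-b}X^a$ equals $wY^bX^a$ plus rows of lower degree. ∎

The number $w_{p-1-b}X^a[m]$ is the coefficient in $m$ of $\lambda^{-a-1}y^{p-1-b}e$, which has degree $2g-1-pa-qb$. As $(a,b)$ runs over $I$, these degrees are exactly the gaps.

Put $e_{pa+i}=\lambda^a\varphi_i$. The classes $[e_\gamma]$, with $\gamma$ a gap, form a basis of $N$, which we call the *gap frame*. Since $e_\gamma$ is monic of degree $\gamma$, Lemma 5 gives
$$\det(wX^aY^b)_{(a,b)\in I}=\pm1\quad\text{in the gap frame.}\tag{3.9}$$
Thus $(X,Y,v,w)$ defines a point $\Phi_\varepsilon(A)\in U_\varepsilon$.

If $m\in M$ has degree $\le2g-1$, then $\pi(m)_+=0$, and so
$$X[m]=[\lambda m],\qquad Y[m]=[ym],\qquad w[m]=[z^{2g-1}]m.\tag{3.10}$$
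The elements $\lambda^ay^be$ $(a\ge0,\ b<p)$ and $e_\gamma$ form a basis of $M$. It is related to $(e_j)$ by a unitriangular matrix of homogeneous polynomials in $A,\varepsilon$. Therefore, in the gap frame, $w$ is constant and $X,Y,v$ are polynomial in $A,\varepsilon$, with
$$\operatorname{wt}X_{\gamma'\gamma}=p+\gamma-\gamma',\qquad \operatorname{wt}Y_{\gamma\gamma'}=q+\gamma'-\gamma.\tag{3.11}$$
In particular, $\Phi_\varepsilon$ is a morphism.

### 3.3. The inverse map

Given $(X,Y,v,w)\in U_\varepsilon$ and $t\in T$, define $F$, $w_b$ and $L$ by (1.5) and (1.6). Let $V$ be the $\mathbb C((\lambda^{-1}))$-space with basis $y^be$, $0\le b<p$. Let $y$ act by the rules $[y,c]=\varepsilon c'$ and $Le=0$. Declare $\lambda^ay^be$ monic of degree $pa+qb$. Then $\lambda$ and $y$ preserve monic elements and raise degrees by $p$ and $q$.

Define $s$ by (3.2), and put
$$M'=\bigoplus_b\mathbb C[\lambda]y^be,\qquad M=M'+s(\mathbb C^g).$$
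The computation (3.5) remains valid, so (3.3) and (3.7) hold. Together with $Fe=s(v)$, they show that $M$ is stable under $\lambda$ and $y$.

By Lemma 5 and (1.3), $s(\nu)$ has a term of nonnegative degree whenever $\nu\ne0$. Hence $\dim M/M'=g$, and $M$ has no nonzero element of negative degree. Since $M'$ misses exactly the $g$ gaps, $\operatorname{gr}M=\mathbb C[z]$. So $M$ defines a point of $\mathcal M$.

Applying §3.1 to this module returns the given data, by (3.2), (3.3) and (3.7). Conversely, the module of §3.1 equals $M'\oplus s(N)$, so it is recovered from its data. Thus $(\Phi_\varepsilon,t)$ is a bijective morphism from an irreducible variety onto a smooth one. By Zariski's main theorem it is an isomorphism. This proves part 1.

### 3.4. Parts 2 and 3

For $\varepsilon\ne0$, a solution $\Psi$ defines a homomorphism $\varphi_i\mapsto\Psi_i$ from $M$ to entire functions. So $Le=0$ gives $L\Psi_0=0$. The poles of $L$ are eigenvalues of $X$, and they are apparent because $\Psi$ is entire. Every eigenvalue occurs, since $wRv=\operatorname{tr}(R\,vw)=\varepsilon\operatorname{tr}R$.

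For $\varepsilon=0$, the Cayley–Hamilton theorem gives $v=0$ and $L=F=\det(y-A)$. Also $N=M/\mathbb C[\lambda,y]e$. A common eigenvector of $X,Y$ in $N^*$ is thus a common eigenvector of $\lambda,y$ in $M^*$ that vanishes on $e$. Its values on the $\varphi_i$ form an eigenvector of $A$ with first component zero, and conversely. This proves part 2.

Identify $\mathcal M$ with the slice of Lemma 1. On $\mathcal M\times\mathbb C_\varepsilon$, consider $\vartheta=\operatorname{tr}(Y\,dX)$ in the gap frame. Since $w$ is constant, $d\vartheta$ restricts to $\Phi_\varepsilon^*\omega_\varepsilon$ for each fixed $\varepsilon$.

By (3.11), $d\vartheta$ is a polynomial two-form of weight $n$. Each of its terms contains two differentials of positive weight, while $\varepsilon$ alone has weight $n$. Hence
$$d\vartheta\ \text{ contains neither }\varepsilon\text{ nor }d\varepsilon.\tag{3.12}$$
This proves part 3. ∎

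## 4. Proof of Theorem B

Put $\ell=L-F_t$ and $J=\partial_yF_t(\lambda,\theta)=pz^{pq-q}+\cdots$. Expanded at $\lambda=\infty$, all terms of $\ell$ have degree at most $2g-1$.

**Lemma 6.** *For every $\varepsilon$:*

*(a) If $m\in V$ has degree $<pq$, then $\operatorname{res}\pi(m)=\operatorname{res}\operatorname{Tr}(m/J)$.*

*(b) For $1\le k<n$, $K_k^\varepsilon=h_k+c_k(t)+\varepsilon\tilde c_k(t)$ for some polynomials $c_k,\tilde c_k$.*

*Proof.* (a) By coprimality, the $p$ branches of $\zeta$ are distinct. Lagrange interpolation gives
$$\operatorname{Tr}\frac{\zeta^b}{\partial_yF_t(\lambda,\zeta)}=\delta_{b,p-1}=\pi(y^be),\qquad 0\le b<p.$$
By (3.1) and (3.8), it follows that $\pi(m)-\operatorname{Tr}(m/J)=O(z^{\deg m-pq-p})$ for $m=y^be$. By linearity over $\mathbb C((\lambda^{-1}))$, this holds for all $m$. If $\deg m<pq$, the error has no $z^{-p}$ term.

(b) By induction on $b$,
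$$y^be=\eta^b+\varepsilon\tbinom b2\eta^{b-2}\eta'+O(z^{qb-2n}).$$
Both $\eta$ and $\zeta$ equal $\theta(1+O(z^{-n}))$. So $Le=0$ gives
$$J\,(\eta-\zeta)+\tfrac\varepsilon2\,\theta'\,\partial_y^2F_t(\lambda,\theta)+\ell(\lambda,\theta)=O(z^{pq-2n}).$$
After division by $J$, the error is $O(z^{-p-n})$. Now take $p[z^{-p-k}]$. ∎

Part (b) gives the last assertion of Theorem B. For the rest, fix $k$, take $\varepsilon=\hbar$, and write a dot for $\hbar\partial_k$.

**Step 1: the motion of the matrices.** Work along an integral curve of $\partial_k$ in $\mathcal A$, and put $\nabla m=\dot m+\beta_km$. By (2.3), $\nabla$ preserves $M$ and commutes with $\lambda$ and $y$. For $0\le b\le p$, put
$$m_b=\nabla y^be=y^b\beta_k,\qquad \nu_b=[m_b],\qquad \pi_b=\pi(m_b)_+ .$$
By (3.4),
$$\nu_{b+1}=Y\nu_b+\pi_b(X)v.\tag{4.1}$$
For polynomials $c_b$ we have
$$\Big[\nabla\sum c_b\,y^be\Big]=\sum c_b(X)\nu_b.\tag{4.2}$$

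The rule $\nu\mapsto[\nabla s(\nu)]$ is a connection on $N$ along the curve. Choose a parallel frame, and let $\nu$ be constant in it. Then $\nabla s(\nu)\in M'$, so $\pi(\nabla s(\nu))$ is a polynomial. On the other hand, (3.2) gives
$$\pi(\nabla s(\nu))=\dot w\nu\,\lambda^{-1}+\sum\pi_b\,w_bR\nu+O(\lambda^{-2}).$$
Therefore
$$\pi(\nabla s(\nu))=\sum(\pi_b\,w_bR\nu)_+,\qquad \dot w=-\sum w_b\pi_b(X).\tag{4.3}$$

For a polynomial $f$, let $f^{[1]}(C)$ denote the derivative of $f(X)$ in the direction $C$. For a row $\alpha$ and a column $u$, a check on monomials gives
$$(f\,\alpha R\nu)_+(X)\,u=f^{[1]}(u\alpha)\nu,\qquad \operatorname{tr}\big(f^{[1]}(C)\tilde C\big)=\operatorname{tr}\big(Cf^{[1]}(\tilde C)\big).$$
Apply $\nabla$ to (3.3), to (3.7) and to $Fe=s(v)$, and take classes in $N$. Using (3.4), (4.2) and (4.3), we obtain respectively
$$\dot X=-\sum\nu_bw_b,\qquad \dot Y=\sum f_b^{[1]}(\nu_bw)+\sum\pi_b^{[1]}(vw_b),\qquad \dot v=\nu_p+\sum f_b(X)\nu_b.\tag{4.4}$$

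**Step 2: pairing with $\delta$.** The reduced form may be evaluated on any lifts of the tangent vectors. By (4.3) and (4.4),
$$\begin{aligned}\hbar\,\omega(\partial_k,\delta)&=\operatorname{tr}(\dot Y\delta X-\dot X\delta Y)+\delta w\,\dot v-\dot w\,\delta v\\ &=\delta w\,\nu_p+\sum\Big(wf_b^{[1]}(\delta X)+w_b\,\delta Y+\delta w\,f_b(X)\Big)\nu_b\\&\qquad+\sum w_b\Big(\pi_b^{[1]}(\delta X)v+\pi_b(X)\delta v\Big).\end{aligned}$$
Varying (3.6) shows that the first large bracket equals
$$\delta w_{b-1}-\delta w_b\,Y-w\,(\delta f_b)(X).$$
Since $w_{p-1}=w$ and $w_{-1}=0$, equation (4.1) gives
$$\delta w\,\nu_p+\sum(\delta w_{b-1}-\delta w_b\,Y)\nu_b=\sum\delta w_b\,\pi_b(X)v.$$
Collecting the terms that contain $\pi_b$, we find
$$\hbar\,\omega(\partial_k,\delta)=\sum\operatorname{res}\big(\pi_b\,\delta(w_bRv)\big)-\sum w\,(\delta f_b)(X)\nu_b.$$
Now $\pi(m_b)=\pi_b+wR\nu_b$ and $\delta L=\sum\big(\delta f_b-\delta(w_bRv)\big)y^b$. Hence
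$$\hbar\,\omega(\partial_k,\delta)=-\operatorname{res}\pi\big((\delta L)\beta_k\big).\tag{4.5}$$

**Step 3: evaluation at infinity.** Since $\delta t=0$, we have $\delta L=\delta\ell$. By (3.1), together with $\beta_k=z^k+O(z^{-1})$ and $k<n$,
$$(\delta L)\beta_k=z^k\,\delta\ell(\lambda,\theta)+O(z^{2g-2}).$$
The functional $\operatorname{res}\pi$ reads off a coefficient of degree $2g-1$, so it vanishes on the error term. The main term has degree at most $2g-1+k<pq$. By (4.5) and Lemma 6(a),
$$\hbar\,\omega(\partial_k,\delta)=-p\,[z^{-p}]\,\frac{z^k\,\delta\ell(\lambda,\theta)}J=\delta h_k.\qquad∎$$

## 5. Proof of Theorem C

We first justify the chart (1.4). Let $X$ be diagonal with distinct eigenvalues. If $\varepsilon\neq0$, the diagonal of (1.3) says that corresponding entries of $v$ and $w$ have product $\varepsilon$. If $\varepsilon=0$, then $v=0$ by §3.4, so $Y$ is diagonal, and the basis condition forces all entries of $w$ to be nonzero. In both cases we can rescale to $w=(1,\dots,1)$, and (1.3) then gives (1.4).

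For $\varepsilon=0$ and generic $(\lambda_j,\mu_j)$ the basis condition holds, since distinct monomials are linearly independent. It then holds for small $\varepsilon$. By the scaling $(\lambda,\mu,\varepsilon)\mapsto(c^p\lambda,c^q\mu,c^n\varepsilon)$, the chart is nonempty for every $\varepsilon$. It is dense because $U_\varepsilon$ is irreducible.

By Theorem A, the fibres of $\Phi_\varepsilon$ are connected and are the leaves of $\ker\omega$. So they do not depend on $\varepsilon$. This gives $\Phi_\varepsilon=\sigma_\varepsilon\circ\Phi_0$, with $\sigma_\varepsilon$ a symplectic isomorphism.

Now work locally on $\mathcal M\times\mathbb C_\varepsilon$. Write $X,Y,w$ for the gap frame and $\tilde X,\tilde Y,\tilde w$ for the frame (1.4). Then $X=C\tilde XC^{-1}$, $Y=C\tilde YC^{-1}$ and $wC=\tilde w$ for a matrix $C$. Put $\alpha=C^{-1}dC$. Both $w$ and $\tilde w$ are constant, so $\tilde w\alpha=0$. By (1.3),
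$$\vartheta=\operatorname{tr}(\tilde Y\,d\tilde X)-\operatorname{tr}\big(\alpha[\tilde Y,\tilde X]\big)=\operatorname{tr}(\tilde Y\,d\tilde X)-\varepsilon\,d\log\det C .$$
By (3.9), $\det C=\pm\det(\tilde w\tilde X^a\tilde Y^b)$. By (1.4),
$$\operatorname{tr}(\tilde Y\,d\tilde X)=-\sum\mu_j\,d\lambda_j+\varepsilon\,d\log\prod_{i<j}(\lambda_j-\lambda_i).$$
Therefore
$$d\vartheta=\sum d\lambda_j\wedge d\mu_j-d\varepsilon\wedge dS.$$
At fixed $\varepsilon$, this shows that $(\lambda_j,\mu_j)$ are Darboux coordinates. By (3.12), contraction with $d/d\varepsilon$ at fixed $A$ gives zero. The coefficients of $d\mu_j$ and $d\lambda_j$ in this contraction are the equations of part 1.

Since $\sigma_\hbar$ is symplectic and independent of $t$, the Hamiltonian in spectral coordinates is the same function on $\mathcal M$ as in Theorem B. The polynomial $K_k^\varepsilon$ has weight $n+k<2n$, so it is affine in $\varepsilon$ at fixed $A$. By Lemma 6(b), so is $h_k$. By part 1, the slope of $h_k$ is $\partial h_k/\partial\varepsilon+\{h_k,S\}$. Evaluating this slope at $\varepsilon=0$ proves part 2. ∎

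## 6. Proof of Theorem D

Since $B_k$ does not depend on $\hbar$, we can write
$$\partial_k=\mathcal E_k+\hbar^{-1}\mathcal V_k,\qquad \mathcal E_kA=B_k',\qquad\mathcal V_kA=[B_k,A].$$
Both $\mathcal E_k$ and $\mathcal V_k$ descend to $\mathcal M$, being combinations of the $\partial_k$ for two values of $\hbar$. Write $K_k^\hbar=H_k+\hbar\kappa_k$.

Lemma 3 and Theorem B hold for every $\hbar\ne0$, with the same form $\omega$. Comparing powers of $\hbar$ gives
$$\mathcal E_kt_j=\delta_{jk},\qquad\mathcal V_kt_j=0,\qquad[\mathcal E_j,\mathcal E_k]=0,$$
and, for $\delta t=0$,
$$\omega(\mathcal V_k,\delta)=\delta H_k,\qquad \omega(\mathcal E_k,\delta)=\delta\kappa_k.\tag{6.1}$$

**Trivialization.** The field $\mathcal E_k$ lowers weight by $n-k>0$, so its flow is polynomial. This flow permutes the fibres of $t$. By (6.1), the Lie derivative $d\iota_{\mathcal E_k}\omega$ vanishes on each fibre. Hence the commuting flows give an isomorphism
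$$\mathcal M\cong\mathcal M_0\times T,\qquad\mathcal M_0=\{t=0\}.$$
It is symplectic on the fibres and takes $\mathcal E_k$ to $\partial/\partial t_k$.

**Darboux coordinates on $\mathcal M_0$.** The $t_k$ are homogeneous and have independent differentials. They therefore belong to a system of homogeneous coordinates, and $\mathcal M_0$ is an affine space with positive weights. We apply Moser's argument on it.

Let $\omega^{0}$ be the constant part of $\omega$, and put $\omega^s=\omega^0+s(\omega-\omega^0)$. The Pfaffian of $\omega^s$ is homogeneous, and its value at the origin is nonzero and independent of $s$. So it is constant.

Let $\alpha$ be the contraction of $(\omega-\omega^0)/n$ with the weighted Euler field. Then $d\alpha=\omega-\omega^0$. The vector field $W_s$ defined by $\iota_{W_s}\omega^s=-\alpha$ is polynomial, preserves weights, and vanishes to second order at the origin. Each of its components thus depends only on coordinates of smaller weight. Its flow is found by successive integration and is a polynomial automorphism. At time $1$ it pulls $\omega$ back to $\omega^0$.

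This gives global polynomial Darboux coordinates $(x,\xi)$ on $\mathcal M_0$. Extend them to $\mathcal M$ by $\mathcal E_kx_i=\mathcal E_k\xi_i=0$. Hamilton's equations now follow from (6.1).

**Commutativity.** The field $\mathcal V_k$ is isospectral, so $\{H_j,H_k\}=\mathcal V_kH_j=0$.

For the last identity take $\varepsilon=0$. Write $\delta\varphi=C\varphi$ and vary $A\varphi=\eta\varphi$. This gives $\delta A=[C,A]+(\delta\eta)(Z)$, and so
$$\delta H_j=\operatorname{res}\operatorname{Tr}(z^j\delta\eta)=\operatorname{res}\operatorname{tr}(Z^j\delta A).$$
Thus $\mathcal E_kH_j=c(Z^j,B_k)$, where $c(U,W)=\operatorname{res}\operatorname{tr}(UW')$ is skew-symmetric. We have three vanishing statements:

- $c(Z^j,Z^k)=0$, since $\operatorname{tr}(Z^j(Z^k)')$ is a derivative;
- $c(B_j,B_k)=0$, since both matrices are polynomial;
- $c(C_j,C_k)=0$, since $C_jC_k'$ has degree $<-p$.

It follows that $\mathcal E_kH_j=c(C_j,B_k)=c(C_k,B_j)=\mathcal E_jH_k$. Since $\partial_kH_j=\mathcal E_kH_j$, the form $\sum H_kdt_k$ is closed on solutions. ∎

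## 7. Proof of Theorem E

By §3.1, a point of $\mathcal M_{p,q}$ is a filtered module $M$ with $[y,\lambda]=\hbar$ and $\operatorname{gr}M=\mathbb C[z]$. Put $\hat\lambda=y$ and $\hat y=\lambda$. The same module is then a point of $\mathcal M_{q,p}$, with parameter $-\hbar$.

Equation (1.2) for a family says that $\hbar\delta$ lifts to an operator on the modules $M$ commuting with $\lambda$ and $y$. This condition is symmetric in $\lambda$ and $y$.

The part of $M'$ of degree $<pq$ is spanned by all words in $\lambda,y$ of degree $<pq$ applied to $e$. So $N=M_{<pq}/M'_{<pq}$ is the same for both structures. By (3.10), $\hat X=Y$, $\hat Y=X$ and $\hat w=w$. Equation (1.3) then gives $\hat v=-v$.

Finally, $F_t$ is the unique polynomial of its shape with $\deg(F_te)<2g$. Reordering $\lambda$ and $y$ changes $F_te$ only in degrees at most $pq-n=2g-1$. Hence the dual polynomial is $-F_t(\hat y,\hat\lambda)$. By (3.8), the two sets of times are polynomial functions of each other. By Theorem A, the map is an isomorphism. ∎

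## 8. Two special cases

**The Painlevé I hierarchy.** Let $p=2$, $q=2g+1$ and $\hbar=1$. Set $t_{2g+1}$ and the even times to zero. The remaining $t_k$ are the times $s_k=t_{\infty,k}/k$ of [AHM].

Here $I=\{(a,0):a<g\}$. The determinant in $S$ is the Vandermonde determinant, so $S=0$. By Theorem C, the oper and spectral coordinates coincide.

Write $F=y^2+P_2(\lambda)-\sum_{a<g}H_{\infty,a}\lambda^a$. For $\varepsilon=1$, equation (1.5) reads
$$\sum_{a<g}H_{\infty,a}\lambda_j^a=\mu_j^2+P_2(\lambda_j)+\sum_{i\ne j}\frac{\mu_i-\mu_j}{\lambda_j-\lambda_i}.$$
This is the linear system of [MA]. For odd $k\le2g-1$, formula (1.7) becomes
$$h_k=[z^{-k-2}]\ \theta^{-1}\sum_{a<g}H_{\infty,a}\lambda^a.$$
This is the Toeplitz formula for the Hamiltonians in [AHM].

**The $(3,4)$ equation.** Here $g=3$ and $I=\{(0,0),(1,0),(0,1)\}$. For $t_3=t_4=t_6=0$,
$$F_t=y^3-\lambda^4-(5t_5\lambda^2+2t_2\lambda)\,y-\big(t_1+\tfrac{125}{27}t_5^3\big)\lambda^2 .$$
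Equation (1.5) is
$$f_{00}+f_{10}\lambda_j-f_{01}\mu_j=-\big(wF_t(X,Y)\big)_j,\qquad j=1,2,3.$$
Up to functions of $t$ and $\varepsilon$, formula (1.7) gives
$$h_1=-f_{01},\qquad h_2=-f_{10},\qquad h_5=-f_{00}+\tfrac{25}9t_5^2f_{01}+\tfrac53\varepsilon t_5(\lambda_1+\lambda_2+\lambda_3).$$

Since $N=M/M'$, the polynomial $\det(\lambda-X)$ is the determinant of $(e,ye,y^2e)$ in the basis $(\varphi_i)$. The entry $A_{01}$ is monic of degree one in $\lambda$, and $A_{02}$ is constant. Hence
$$\det(\lambda-X)\big|_{\varepsilon}=\det(\lambda-X)\big|_{\varepsilon=0}-\varepsilon A_{02}.$$
So the equality of oper and spectral coordinates proved in [AHM] already fails for $(3,4)$. It is replaced by the canonical transformation of Theorem C.
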